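# A square-root rate in Kesten's ratio limit theorem for self-avoiding walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $c_n$ be the number of $n$-step self-avoiding walks on $\mathbb Z^d$ and let $\mu$ be the connective constant. Kesten proved in 1963 that $c_{n+2}/c_n=\mu^2+O(n^{-1/3})$. We show that the error is $O(n^{-1/2}\log^7 n)$ in every dimension $d\ge2$, and that $c_{n+2}c_{n-2}/c_n^2=1+O(n^{-1}\log^{14}n)$. The proof needs no new upper bound on $c_n/\mu^n$. It shows instead that this quantity changes by at most a quasi-polynomial factor when $n$ changes by $\sqrt n$. The predicted error of order $1/n$, and the convergence of $c_{n+1}/c_n$, remain open.

**Keywords:** Self-avoiding walk, ratio limit theorem, pattern theorem, bridges, polygons.

**AMS subject classification:** 82B41, 60K35, 05A16

## 1. Introduction

### 1.1. Self-avoiding walk setting

Fix $d\ge2$. A *walk* is a finite nonempty sequence of distinct vertices of $\mathbb Z^d$ in which consecutive vertices are neighbours. Let $c_n$ be the number of walks that start at the origin and have $n$ steps. Since $c_{n+m}\le c_nc_m$, the limit $\mu=\lim c_n^{1/n}$ exists and
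$$a_n:=c_n\mu^{-n}\ge1 .$$
It is believed that $a_n$ behaves like a power of $n$, with a logarithmic correction when $d=4$. This suggests that $c_{n+2}/c_n-\mu^2=O(1/n)$.

A *bridge* is a walk whose first coordinate is minimal at its first vertex and maximal at its last. Let $b_n$ count bridges with $n$ vertices up to translation; this equals the usual number of $n$-step bridges. A *polygon* is a self-avoiding cycle with no root or orientation. Diameters are taken in the $\ell^\infty$ norm. The constants $c,C>0$ depend only on $d$ and may change from line to line, while numbered constants stay fixed.

### 1.2. History and overview

Hammersley and Welsh [HW62] proved that $a_n\le\exp(C\sqrt n)$. Kesten [Kes63] then proved his pattern theorem and deduced that
$$|c_{n+2}/c_n-\mu^2|\le Cn^{-1/3}. \tag{1.1}$$
See [MS93, Chapter 7] for an account. Guttmann and Jensen [GJ22] discuss (1.1) together with the quotient $c_{n+2}c_{n-2}/c_n^2$. They point out that an estimate $1+O(n^{-2})$ for this quotient would give a polynomial bound on $a_n$.

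Kesten's argument shows that a deviation $\varepsilon$ of the ratio persists over about $\varepsilon n$ lengths. This forces a large change in $a_n$, which is then compared with the Hammersley–Welsh bound. A bound $a_n\le\exp(Cn^\theta)$ gives in this way the one-sided estimate
$$c_{n+2}/c_n\le\mu^2+Cn^{-(1-\theta)/(2-\theta)}.$$
One may take $\theta=2/(d+2)$, up to a logarithm [Kes64]. Later improvements are due to Hutchcroft [Hut18] and, in the plane, to Duminil-Copin, Ganguly, Hammond and Manolescu [DGHM20] and to Lu [Lu26], who reaches $\theta=1/3$. The resulting one-sided exponents for $d=2,3,4$ are $2/5$, $3/8$ and $2/5$.

To reach $1/2$ by this route one would need $a_n\le\exp(n^{o(1)})$. For $d\ge5$ the sequence $a_n$ converges [HS92], so the exponent $1/2$ is available there. Further planar counting estimates are announced in [CD26], and they may give another route to the case $d=2$. For $d=3$ and $d=4$ we know of no such bound, and these dimensions are our main concern.

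In this paper we obtain the exponent $1/2$, on both sides and in every dimension, by comparing $a_{n+m}$ directly with $a_n$. To lengthen a walk we insert a bridge. To shorten it we delete either a bridge or a loop. The gap left by a loop is closed with a random walk that runs through cubes avoided by the original walk. A single length scale $\xi$ determines which deletion is affordable.

Several ingredients have earlier sources.

- Unfolding at an extreme point is from [HW62].
- The exchange of two patterns is Kesten's. We organize it by equivalence classes, as in [DGHM16].
- Our cuts at alternating extrema are related to the zigzags of [DH13] and the $h$-extrema of [NP89].
- Confined walks with prescribed endpoints are built by reflection and pigeonholing in [DKY14].
- Balanced splitting was used to bound the number of lattice trees from below in [JvR92].

The paper is organized as follows. Section 2 states a general theorem, which turns two assumptions **A1** and **A2** on the sequence $a_n$ into ratio bounds. Section 3 verifies these assumptions and ends with the main result, Theorem 3.1. Section 4 describes the limits of the method. The general theorem is proved in the appendix.

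## 2. General ratio bound from two assumptions

Let $k_n$ be positive integers and $Y_n$ real numbers such that
$$4k_n\le Y_n,\qquad \sqrt n\le Y_n=o(n).$$
Put $\Lambda_n:=k_nY_n/(4n)-10\log n$.

**Assumptions.** For all sufficiently large $n$:

- **A1** $\quad a_{n-2k_n}\le e^{\Lambda_n}a_n$.
- **A2** $\quad a_{n+2k_n}\le e^{\Lambda_n}a_n$.

Thus **A1** limits how fast $a_n$ can decrease, and **A2** limits how fast it can increase.

**Theorem 2.1.** *Under* **A1** *and* **A2**,
$$\frac{c_{n+2}}{c_n}=\mu^2+O\Big(\frac{Y_n}{n}\Big),\qquad \frac{c_{n+4}\,c_n}{c_{n+2}^2}=1+O\Big(\frac{Y_n^2}{n^2}\Big).$$

## 3. Lengthening and shortening a walk

**Weights.** Let $z=1/\mu$. A walk or polygon $\gamma$ with $\|\gamma\|$ vertices has weight $z^{\|\gamma\|}$. The weight $w(\mathcal F)$ of a family is the sum of the weights of its members. We count up to translation, unless endpoints or a containing cube are prescribed. When a walk is cut at a vertex, that vertex belongs to both parts. Put
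$$u_n:=z^nc_{n-1}=za_{n-1},\qquad \beta_n:=z^nb_n,\qquad \beta_0:=1.$$
We use the following classical facts [MS93, Sections 1.2, 3.1 and 3.2]:
$$\beta_n\beta_m\le\beta_{n+m}\le1,\qquad \sum_n\beta_n=\infty,\qquad w(\text{polygons with $n$ vertices})\le d-1. \tag{3.1}$$

### 3.1. Cutting a walk into pieces of bounded diameter

A vertex of a walk is *$i$-extreme* if its $i$-th coordinate is maximal or minimal on that walk. A walk is *exposed* if each endpoint is $i$-extreme for some $i$. It is a *corner walk* if its first vertex is $i$-extreme and its last is $j$-extreme for some $i\ne j$.

**Lemma 3.1.** *Let $\mathcal F$ be a family of corner walks with $n$ vertices and diameters in $[T,T']$. The polygons with $4n$ vertices and diameter in $[T,2T'+1]$ have weight at least $(n+1)^{-C}w(\mathcal F)^4$.*

*Proof.* Classify the walks by $i$, $j$, the two types of extremum and the displacement $v$. Some class $\mathcal F'$ has weight at least $w(\mathcal F)/(4d^2(2n)^d)$. After a lattice symmetry, its walks run from $0$ to $v$ inside $R=\{x_1\ge0,\ x_2\le v_2\}$.

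Let $\sigma_1$ and $\sigma_2$ be the reflections $x_1\mapsto-1-x_1$ and $x_2\mapsto2v_2+1-x_2$. The regions $R,\sigma_1R,\sigma_2R,\sigma_1\sigma_2R$ are disjoint. Place the image of a member of $\mathcal F'$ in each of them. Join the images of $0$ across the first mirror and the images of $v$ across the second.

This gives a polygon of the required kind. It passes through the origin and determines the four walks. Each translation class of polygons therefore arises at most $4n$ times. ∎

A walk of diameter less than $6T$ has at most $(6T)^d$ vertices. By Lemma 3.1 and (3.1), for every integer $T\ge1$,
$$w(\text{corner walks of diameter}<6T)\le(2T)^{C_0}. \tag{3.2}$$

**Lemma 3.2.** *Every exposed walk of diameter at least $2T$ can be cut into some number $k$ of corner walks of diameter less than $6T$, of which at least $k/(2d+2)$ have diameter at least $T$.*

*Proof.* Put $h=2T$. We first treat one coordinate $s_1,\dots,s_n$ of a walk. Let $\tau_1=1$, and let $\tau_{r+1}$ be the first $t>\tau_r$ with $|s_t-s_{\tau_r}|=h$. Let $\tau_{q+1}$ be the last of these times. If $q=0$, the range of $s$ is less than $2h$ and we make no cut.

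Suppose that $q\ge1$. For $r\le q$, choose $t_r\in[\tau_r,\tau_{r+1})$ at which $s$ is farthest from $s_{\tau_{r+1}}$. This distance lies in $[h,2h)$, and $s_{t_r}$ and $s_{\tau_{r+1}}$ are opposite extremes of $s$ on $[\tau_r,\tau_{r+1}]$. Put $t_{q+1}=n$.

On $[\tau_{r+1},t_{r+1}]$ we have $|s-s_{\tau_{r+1}}|<h$. Hence $s_{t_r}$ is an extreme value on $[t_r,t_{r+1}]$, and the range on this interval lies in $[h,3h)$. For $r<q$, the opposite extreme on this interval is attained at some $t_r'\in[\tau_{r+1},t_{r+1}]$.

Cut at $t_1,t_1',t_2,\dots,t_{q-1}',t_q$. We obtain $2q$ pieces of range less than $3h$, at least $q$ of which have range at least $h$. Every cut vertex is extreme in both adjacent pieces.

Now apply this procedure to the given walk in the first coordinate, then to each resulting piece in the second coordinate, and so on. All pieces remain exposed. Call a piece *large* if its diameter is at least $h$, and let $g$ be the final number of large pieces. The original walk is large, and the number of large pieces never decreases. Each round creates at most $g$ new pieces that are not large. So we finish with at most $(d+1)g$ pieces, all of diameter less than $3h$.

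If such a piece is not a corner walk, both its ends are $i$-extreme for the same $i$. Cut it once more at a $j$-extreme vertex, where $j\neq i$. There are now at most $(2d+2)g$ corner walks, and at least $g$ of them have diameter at least $h/2$. ∎

**The scale $\xi$.** For $L\le\infty$ define two weights:

- $K(T,L)$ is the weight of corner walks with diameter in $[T,6T)$ and at most $L$ vertices.
- $E(T,L)$ is the weight of exposed walks with diameter at least $2T$ and at most $L$ vertices.

Put $\rho=2\mu(2T)^{C_0}K(T,L)^{1/(2d+2)}$. In Lemma 3.2 each cut costs a factor $\mu$, and there are at most $2^k$ choices for the set of pieces of diameter at least $T$. With (3.2) this gives
$$\rho\le\tfrac12\quad\Longrightarrow\quad E(T,L)\le\sum_{k\ge1}\rho^k\le2\rho. \tag{3.3}$$
Bridges are exposed, so $E(T,\infty)=\infty$ by (3.1). Consequently
$$K(T,\infty)\ge(2T)^{-C_1}\qquad(T\ge1). \tag{3.4}$$

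Fix $A=\max\{C_1+1,\ (2d+2)(C_0+7)\}$. From now on $L$ is a sufficiently large integer, and
$$\xi=\xi(L):=\min\{T\ge1:\ K(T,L)<L^{-A}\}.$$
Since $K(L,L)=0$, we have $\xi\le L$. By (3.3),
$$E(\xi,L)\le L^{-6}. \tag{3.5}$$
So above the scale $\xi$, exposed walks with at most $L$ vertices have very small weight. We show next that below this scale they are plentiful enough to join any two points.

### 3.2. Joining points below the scale $\xi$

A family of walks with common endpoints is *$r$-cheap* if its members have at most $rL$ vertices and its weight is at least $L^{-r}$. A single walk with $m$ vertices is $m$-cheap. If an $r$-cheap and an $r'$-cheap family lie in disjoint regions and are joined end to start by an edge, the result is $(r+r')$-cheap.

**Lemma 3.3.** *For $1\le T<\xi$ there are integers $s\in[2T,24T]$ and $m\in[T,24T]$, and $C$-cheap families of*

*(a) walks from $0$ to $(s-1)e_1$ inside $[0,s-1]\times[-12T,12T]^{d-1}$;*

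*(b) walks from $0$ to $m(e_1+e_2)$ inside $\{x_1\ge0,\ x_2\le m\}\cap[-36T,36T]^d$.*

*Proof.* We have $K(T,L)\ge L^{-A}$. By Lemma 3.1, the polygons with at most $4L$ vertices and diameter in $[T,12T)$ have weight at least $L^{-C}$.

After a lattice symmetry, such a polygon has a vertex $y$ of minimal first coordinate and a vertex $y'$ with $y_1'\ge y_1+T$ and $y_2'\ge y_2$. We lose only a constant factor by assuming this, and we translate $y$ to the origin.

(a) Cut the polygon at $0$ and at a vertex $v$ maximizing $x_1$. Both arcs belong to the family $\mathcal H_v$ of walks from $0$ to $v$ that have at most $4L$ vertices and lie in $\{0\le x_1\le v_1\}\cap[-12T,12T]^d$. Thus $\sum_vw(\mathcal H_v)^2\ge L^{-C}$, where $T\le v_1<12T$. Some $\mathcal H_v$ is therefore $C$-cheap. Join it to its reversed image under $x_1\mapsto2v_1+1-x_1$, and take $s=2v_1+2$.

(b) Cut instead at $0$ and at a vertex $v$ maximizing $x_1+x_2$. Put $m=v_1+v_2+1$, so that $T\le m\le24T$. The same argument gives a $C$-cheap family from $0$ to $v$ inside $\{x_1\ge0,\ x_1+x_2<m\}\cap[-12T,12T]^d$.

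The reflection $(x_1,x_2)\mapsto(m-x_2,m-x_1)$ sends $v$ to $v+e_1+e_2$, and sends this family into $\{x_2\le m,\ x_1+x_2>m\}$. Join the family to its reversed image through the vertex $v+e_1$. Both parts lie in the region stated in (b). ∎

A *triadic cube* is a cube with $3^k$ vertices on each side, in any position. If $k\ge1$, it splits into $3^d$ triadic *children*. Its *ports* are the centres of its $2d$ faces.

**Lemma 3.4.** *Any two vertices of a triadic cube of side at most $36\xi$ are joined inside the cube by a $(C\log^2L)$-cheap family.*

*Proof.* *Straight runs.* Let $1\le N\le36\xi$. We claim that there is a $(C\log L)$-cheap family from $0$ to $(N-1)e_1$ inside $[0,N-1]\times[-N/120,N/120]^{d-1}$.

Fill the $N$ values of $x_1$ from left to right. While $N'\ge1440$ values remain, use Lemma 3.3(a) with $T=\lfloor N'/1440\rfloor<\xi$. This fills between $N'/1440$ and $N'$ values and stays within distance $N/120$ of the axis. After $O(\log L)$ such stages, finish with a straight segment.

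*Two ports.* Write the cube as $[-r,r]^d$. We join any two ports by a $(C\log L)$-cheap family. If $r<60$, use a shortest path. Otherwise, opposite ports are joined by a straight run.

For the ports $-re_1$ and $re_2$, put $T=\lfloor r/60\rfloor$, so that $r/120\le T<\xi$. Translate the family of Lemma 3.3(b) so that it runs from $-me_1$ to $me_2$. Precede it by a run from $-re_1$ to $-(m+1)e_1$, and follow it by a run from $(m+1)e_2$ to $re_2$. All three parts lie in the cube. Since $r/120\le m$, they lie respectively in the disjoint sets
$$\{x_1<-m,\ x_2\le m\},\qquad\{x_1\ge-m,\ x_2\le m\},\qquad\{x_2>m\}.$$
The remaining pairs of ports follow by symmetry.

*A vertex and a port.* We show by induction on $k$ that, in a cube of side $3^k$, any vertex $x$ is joined to any port $p$ by a $(1+Ck\log L)$-cheap family. The case $k=0$ is trivial.

The port $p$ is also a port of a child. Take a path of distinct face-adjacent children from the child containing $x$ to that child. Use the induction hypothesis in the first child, and a family between two ports in each later child. The facing ports of adjacent children are neighbouring vertices, so these families can be joined. This adds at most $C\log L$ to the cost.

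*Two vertices.* If $x\ne y$, pass to the smallest descendant cube containing both. They then lie in different children. Join these children by a path as before, using the previous step in the first and last child. Since $k\le C\log L$, the lemma follows. ∎

**Linked vertices.** Fix a triadic cube $Q$ with side in $[12\xi,36\xi)$, so that $|Q|\le(36L)^d$. Let $S\subset Q$ be nonempty. Two distinct vertices $x,y\in S$ are *linked* if they are joined by a $(C_2\log^3L)$-cheap family of walks that stay in $Q$ and meet $S$ only at their endpoints. We call these walks *connectors*. Put $J=C_2\log L$.

**Lemma 3.5.** *If $C_2$ is large enough, there is a map $\nu:Q\to S$, equal to the identity on $S$, with the following property. For any neighbours $p,p'\in Q$, one can pass from $\nu(p)$ to $\nu(p')$ by a chain of at most $J$ linked pairs.*

*Proof.* Partition $Q$ into *cells*: the single vertices of $S$, and the maximal descendant cubes of $Q$ that are disjoint from $S$. Two cells are adjacent if they contain neighbouring vertices.

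Suppose that a descendant $R$ of side $3^j$ meets $S$, and let $p\in R$. We claim that the cell of $p$ is within $3^dj$ steps of $S$ in the cell graph. This is clear for $j=0$. For $j\ge1$, every child of $R$ either meets $S$ or is a cell. Starting from the child containing $p$, move through adjacent children until first entering one that meets $S$. This takes fewer than $3^d$ steps, and the induction hypothesis applies in that child.

Let $\nu(p)$ be a vertex of $S$ nearest to the cell of $p$ in the cell graph. For neighbours $p,p'$, there is a simple path of $O(\log L)$ cells from $\nu(p)$ to $\nu(p')$. Split it at its visits to $S$. Each part runs through $O(\log L)$ disjoint cubes that avoid $S$. Applying Lemma 3.4 in each cube shows that the two ends of the part are linked. ∎

### 3.3. Verifying the assumptions

**Proving A1.** We need bridges of every length to have quasi-polynomial weight. They will be obtained from polygons, which always admit a balanced split. We do not try to optimize the power of the logarithm.

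**Lemma 3.6.** *Let $P\subset Q$ be a polygon with $\ell$ vertices, and let $S$ be its vertex set. Some linked pair is at distance at least $\ell/(4J)$ along $P$.*

*Proof.* Suppose not, and label the vertices of $P$ cyclically by $\mathbb Z/\ell\mathbb Z$. By Lemma 3.5, for neighbours $p,p'\in Q$ the difference $\nu(p')-\nu(p)$ has a representative $\theta(p,p')\in(-\ell/4,\ell/4)$.

The sum of $\theta$ around a unit square is a multiple of $\ell$ of absolute value less than $\ell$, so it vanishes. Unit squares generate all cycles of $Q$. Hence the sum of $\theta$ along $P$ vanishes too. But $\nu$ is the identity on $P$, so each term of that sum equals $1$, a contradiction. ∎

**Proposition 3.1.** *For $N\ge2$ we have $\beta_N\ge\exp(-C\log^{11}N)$.*

*Proof.* Let $\pi_\ell$ be the weight of polygons with $\ell$ vertices contained in $Q$, and put $\varepsilon=\exp(-\log^5L)$. We first show that
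$$\pi_\ell>\varepsilon\quad\text{for some }\ell\in[L,\ L\log^5L]. \tag{3.6}$$

Assume the contrary. We prove by induction that $\pi_\ell\le\varepsilon$ for all $\ell\ge L$. Let $\ell>L\log^5L$, and let $P\subset Q$ have $\ell$ vertices. Cut $P$ at a pair $x,y$ given by Lemma 3.6, and close each of the two arcs by a connector.

Both arcs have at least $\ell/(4J)$ edges, and
$$\ell/(4J)>C_2L\log^3L\ge L.$$
So each new polygon lies in $Q$ and has between $L$ and $\ell-1$ vertices. The product of their weights is at least the product of the weights of $P$ and the two connectors. The new polygons, the pair $x,y$ and a choice of one arc in each polygon determine $P$ and both connectors. Hence
$$\pi_\ell\,\exp(-2C_2\log^4L)\le4|Q|^2\Big(\sum_{L\le j<\ell}\pi_j\Big)^2\le4|Q|^4\varepsilon^2 .$$
For large $L$ this gives $\pi_\ell\le\varepsilon$, completing the induction.

Every polygon of diameter less than $12\xi$ has a translate in $Q$. By Lemma 3.1, the corner walks with diameter less than $6\xi$ and more than $L$ vertices therefore have total weight at most $L^C\varepsilon^{1/4}$. It follows that
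$$K(\xi,\infty)\le K(\xi,L)+L^C\varepsilon^{1/4}\le2L^{-A}<(2\xi)^{-C_1}.$$
This contradicts (3.4) and proves (3.6).

Cut each polygon counted in (3.6) at two distinct vertices of minimal and maximal first coordinate. We obtain two bridges with $\ell+2$ vertices in total. Since $\beta_j\le1$,
$$\varepsilon/|Q|\le\mu^2\ell\max_{\ell/2\le n\le\ell}\beta_n .$$
So for every large $L$, some $n\in[L/2,\ L\log^5L]$ satisfies $\beta_n\ge\exp(-2\log^5L)$.

Given a large $N$, apply this with $L=\lfloor N/\log^5N\rfloor$. The resulting $n$ satisfies $N/(3\log^5N)\le n\le N$. Replace $N$ by $N-n$ and repeat. After $O(\log^6N)$ stages the remainder $j$ is bounded, and $\beta_j\ge z^j$. Supermultiplicativity in (3.1) finishes the proof. ∎

Now take a walk with $n$ vertices and cut it at a vertex of maximal first coordinate. Reflect the second part in that coordinate. Insert a bridge with $m-1$ vertices between the two parts, joining consecutive pieces by steps $e_1$; for $m=1$, join the parts directly.

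The pieces occupy disjoint ranges of $x_1$, so the result is a walk with $n+m$ vertices. Together with the position of the cut, it determines the original walk and the bridge. Thus $u_{n+m}\ge z\,u_n\beta_{m-1}/n$. By Proposition 3.1,
$$U_N:=\max_{n\le N}u_n\le\exp(C\log^{11}N)\,u_N\qquad(N\ge2). \tag{3.7}$$
This will give **A1**.

**Proving A2.** For this assumption we shorten a walk by about $\sqrt N$ steps.

**Proposition 3.2.** *Let $N$ be large and $L=\lfloor\sqrt N/\log^3N\rfloor$. Then*
$$U_N\le\exp(C\log^4N)\,U_{N-L+1}.$$

*Proof.* Let $\xi=\xi(L)$ and $N/2\le n\le N$. We divide the walks $\omega$ with $n$ vertices according to their diameter.

*Diameter less than $2\xi$.* Fix a translate of $\omega$ inside $Q$, and let $S$ be its vertex set. A shortest lattice path between the endpoints of $\omega$ lies in $Q$ and has at most $2dL$ steps. By Lemma 3.5, the endpoints are connected by a chain of at most $2dLJ$ linked pairs. So some linked pair $x,y$ is separated along $\omega$ by at least
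$$\frac{n-1}{2dLJ}\ge cL\log^5N\ge L+C_2L\log^3L$$
steps.

Replace the part of $\omega$ between $x$ and $y$ by a connector. This gives a walk with at most $N-L$ vertices. Close the removed part by a second connector, obtaining a polygon with at most $|Q|$ vertices.

The product of the two new weights is at least the product of the weights of $\omega$ and the connectors. Once $x$ and $y$ are marked on the new walk and on the polygon, and the removed arc is specified, we can recover $\omega$ and both connectors. There are at most $N^C$ such markings. By (3.1), the walks in this case have weight at most
$$\exp(2C_2\log^4L)\,N^C\,U_{N-L}.$$

*Diameter at least $2\xi$.* Choose a coordinate $i$ with range at least $2\xi$. Let $\gamma$ be a part of $\omega$ running between a vertex of minimal and a vertex of maximal $i$-th coordinate. Suppose it runs from the minimum to the maximum; the other case is symmetric.

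Delete $\gamma$, keeping its endpoints on the two remaining parts. Translate the later part so that it starts one step in direction $-e_i$ from the end of the earlier part. The parts now lie in disjoint half-spaces. Joining them gives a walk $\tilde\omega$ with $n+2-\|\gamma\|\le N$ vertices.

We have $z^n=\mu^2z^{\|\tilde\omega\|}z^{\|\gamma\|}$, and $\omega$ is determined by $\tilde\omega$, $\gamma$ and the position of the join. The walk $\gamma$ is exposed and has diameter at least $2\xi$. By (3.5), the terms with $\|\gamma\|\le L$ contribute at most
$$\mu^2N^2L^{-6}U_N\le\tfrac12U_N .$$
If $\|\gamma\|>L$, then $\|\tilde\omega\|\le N-L+1$. Since $\gamma$ is a bridge in one of $2d$ directions, (3.1) bounds these terms by $2d\mu^2N^3U_{N-L+1}$.

Altogether,
$$u_n\le\tfrac12U_N+\exp(C\log^4N)\,U_{N-L+1}.$$
This inequality is trivial for $n<N/2$. Taking the maximum over $n\le N$ proves the proposition. ∎

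**Main result.** We can now state the regularity estimate and the ratio bounds together.

**Theorem 3.1.** *For every $d\ge2$ there is a constant $C$ such that, whenever $n\ge2$ and $1\le m\le n$,*
$$\exp\big(-C\log^{11}n\big)\le\frac{c_{n+m}}{c_n\,\mu^m}\le\exp\Big(C\log^{11}n+\frac{Cm\log^7n}{\sqrt n}\Big). \tag{3.8}$$
*Moreover, for all $n\ge2$,*
$$\Big|\frac{c_{n+2}}{c_n}-\mu^2\Big|\le\frac{C\log^7n}{\sqrt n},\qquad\Big|\frac{c_{n+2}\,c_{n-2}}{c_n^2}-1\Big|\le\frac{C\log^{14}n}{n}. \tag{3.9}$$

*Proof.* By enlarging $C$, we may assume that $n$ is large. The quotient in (3.8) equals $u_{n+m+1}/u_{n+1}$, so the lower bound follows from (3.7).

For the upper bound, apply Proposition 3.2 repeatedly, starting from $N=n+m+1$, until the index is at most $n+1$. Each application lowers the index by at least $c\sqrt n/\log^3n$. Therefore
$$u_{n+m+1}\le\exp\Big(C\log^4n\,\Big(1+\frac{m\log^3n}{\sqrt n}\Big)\Big)\,U_{n+1}.$$
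Applying (3.7) to $U_{n+1}$ gives (3.8).

Take $k_n=\lceil\sqrt n\log^4n\rceil$ and $Y_n=B\sqrt n\log^7n$. By (3.8),
$$a_{n\pm2k_n}\le\exp(C\log^{11}n)\,a_n,$$
while $\Lambda_n\ge(B/4)\log^{11}n-10\log n$. Hence **A1** and **A2** hold when the constant $B$ is large enough. Theorem 2.1 now gives (3.9). ∎

## 4. Limits of the method

Theorem 2.1 exchanges two local patterns at order $n$ places. The resulting binomial count has a spread of order $\sqrt n$, which is why the theorem requires $Y_n\ge\sqrt n$. Up to logarithms, (3.9) is therefore the most that Theorem 2.1 can give. The predicted bound $O(1/n)$ would imply a polynomial bound on $a_n$, and we do not prove it.

Each exchange alters the length by two. Although (3.8) also holds for odd $m$, it is too weak to compare $c_{n+1}$ with $\mu c_n$. The one-step ratio limit is not settled here.

### Appendix: proof of Theorem 2.1

We write $k=k_n$ and $Y=Y_n$, and take $n$ large.

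**Slots.** Denote the steps $e_1,e_2,-e_2$ by $\rightarrow,\uparrow,\downarrow$, and consider the words
$$P_0=\ \downarrow\downarrow\rightarrow\rightarrow\rightarrow,\qquad P_1=\ \downarrow\downarrow\rightarrow\uparrow\rightarrow\downarrow\rightarrow .$$
They have the same displacement. In each word, $\downarrow\downarrow$ appears only at the beginning and the last step is not $\downarrow$. Also, neither word is a prefix of the other. Hence two different occurrences of these words in a walk never share a step.

If $x$ is the vertex reached after the first two steps of an occurrence, call $x+e_1+e_2$ and $x+2e_1+e_2$ its *optional sites*. These are the two vertices that $P_1$ visits and $P_0$ does not. Different occurrences have disjoint optional sites. Indeed, otherwise their vertices $x,x'$ would satisfy, say, $x'=x+e_1$. Then $x'$ would be an interior vertex of both occurrences, and they would share a step.

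A *slot* is either an occurrence of $P_1$, or an occurrence of $P_0$ whose optional sites are not visited by the walk. Exchanging the two words at a slot preserves self-avoidance. By the preceding observations, it neither creates nor destroys any other slot.

The exchanges partition the walks starting at the origin into classes. In a class with $M$ slots, exactly $\binom Mj$ walks have $j$ occurrences of $P_1$. Their length exceeds the least length in the class by $2j$.

Any number of copies of $P_1$ can be concatenated into a walk. Kesten's pattern theorem [Kes63; MS93, Theorem 7.2.3] therefore gives $\alpha,\delta>0$ such that, for large $n$,
$$\#\{n\text{-step walks with fewer than }\alpha n\text{ occurrences of }P_1\}\le e^{-\delta n}\mu^n. \tag{A.1}$$

**Changing the length.** Let $\mathbb P$ and $\mathbb E$ refer to a uniform $n$-step walk. Let $M\le n$ be its number of slots and $j$ its number of occurrences of $P_1$. Put
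$$f(i)=\binom Mi\mu^{-2i},\qquad p=\frac1{1+\mu^2}.$$
Counting within each class, for every integer $l$ with $n+2l\ge0$ we obtain
$$\frac{a_{n+2l}}{a_n}\ge\mathbb E\,\frac{f(j+l)}{f(j)}. \tag{A.2}$$
The difference between the two sides comes from the $(n+2l)$-step walks whose class contains no $n$-step walk. For $l=1,2$, such walks have fewer than $l$ occurrences of $P_1$. By (A.1) and $c_n\ge\mu^n$, the difference is then $O(e^{-\delta n})$.

For $0\le i<M$,
$$\frac{f(i+1)}{f(i)}=\frac{M-i}{(i+1)\mu^2}=1-\frac{i+1-p(M+1)}{(1-p)(i+1)}. \tag{A.3}$$

**Concentration of $j$.** Put $X=j-pM$. If $X\ge Y$, then (A.3) is at most $1-Y/(2n)$ for $j-k\le i<j$. Hence
$$f(j-k)/f(j)\ge e^{kY/(4n)}.$$
If $X\le-Y$, then $j+k\le M$, and (A.3) is at least $1+Y/(2n)\ge e^{Y/(4n)}$ for $j\le i<j+k$. Hence
$$f(j+k)/f(j)\ge e^{kY/(4n)}.$$

Apply (A.2) with $l=-k$ and $l=k$. By **A1** and **A2**,
$$\mathbb P(|X|\ge Y)\le2\exp\Big(\Lambda_n-\frac{kY}{4n}\Big)=2n^{-10}.$$
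Together with (A.1), this shows that the event $G=\{M\ge\alpha n,\ |X|<Y\}$ has probability $1-O(n^{-10})$.

**The two ratios.** Since $Y=o(n)$, both $j$ and $M-j$ are at least $cn$ on $G$. By (A.3), on this event
$$R:=\frac{f(j+1)}{f(j)}=1+O\Big(\frac Yn\Big),\qquad\frac{f(j+2)}{f(j)}=R^2+O\Big(\frac1n\Big).$$
Outside $G$, both quotients are at most $n^2$.

Let $\Delta=\mathbb E[R-1\mid G]$, so that $\Delta=O(Y/n)$. Use (A.2) for $l=1,2$, including the bound on the difference between its sides. Since $Y^2\ge n$, we find
$$\frac{a_{n+2}}{a_n}=1+\Delta+O(n^{-8}),\qquad\frac{a_{n+4}}{a_n}=1+2\Delta+O\Big(\frac{Y^2}{n^2}\Big).$$
The first formula is the first assertion of the theorem. Dividing the second formula by the square of the first cancels the terms linear in $\Delta$ and gives the second assertion. ∎
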